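\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\renewcommand{\a}{\alpha}
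\renewcommand{\k}{\kappa}
\begin{document}
\title{Linear stability of multi-line solitons for the KP-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We linearize the KP-II equation around an arbitrary regular multi-line
soliton, elastic or resonant, and determine the exact exponential growth
rate of the flow for every weight $e^{ax+by}$ with $a>0$. In the frame of
each line soliton this gives a sharp threshold for the weight. Below the
threshold, a solution equals a phase shift governed by a damped wave
equation, up to $O(t^{-1/4})$. For elastic $2$-line solitons we obtain
Mizumachi's theorems in the optimal range of weights and without
non-degeneracy assumptions.
\end{abstract}
\maketitle

\section{Introduction}
The KP-II equation
\begin{equation*}
\pd_x(4\pd_tu+\pd_x^3u+3\pd_x(u^2))+3\pd_y^2u=0
\end{equation*}
is a model for weakly two-dimensional long waves (\cite{KP}). Its regular
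multi-line solitons are indexed by numbers $\k_1<\dots<\k_M$ and a point of
the totally nonnegative Grassmannian (\cite{CK,KW}). For large $t$ such a
solution $u$ is a network of line solitons. The $[i,j]$-soliton of the
network lies near the line $z_{ij}=0$, where
$$z_{ij}=x+\sigma_{ij}y-\omega_{ij}t\,,\quad \sigma_{ij}=\k_i+\k_j\,,\quad
\omega_{ij}=\k_i^2+\k_i\k_j+\k_j^2\,.$$
Our subject is the linearized equation
\begin{equation}\label{eq:lin}
4\pd_tv+\pd_x^3v+3\pd_x^{-1}\pd_y^2v+6\pd_x(uv)=0
\end{equation}
in exponentially weighted spaces, which Pego and Weinstein \cite{PW} used
for the KdV equation.

For a single line soliton, the resonant modes go back to \cite{Bur},
spectral stability to \cite{APS} and nonlinear stability to
\cite{Miz15,Miz18}; see also \cite{Pom}. Wu \cite{Wu} studies the
$L^\infty$ stability of multi-line solitons by inverse scattering.

The closest earlier work is Mizumachi's paper \cite{Miz24} on elastic
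$2$-line solitons of O-type and P-type. He proves that in the norm
$\|e^{\a z_{ij}}v\|_{L^2}$, a solution of \eqref{eq:lin} is a local phase
shift of the $[i,j]$-soliton up to $O(t^{-1/4})$. His range of $\a$ shrinks
with the amplitude of the other line soliton. For the smaller line soliton
of P-type he also needs orthogonality and non-degeneracy conditions. In
\cite{Miz26} he proves spectral stability of the resonant Y-soliton for
small weights, and decay under orthogonality conditions. A modulation
theory for X- and Y-solitons is given in \cite{WH}. The solitons in these
three papers are traveling waves.

We treat all regular multi-line solitons, most of which are not stationary
in any frame. There are three results.
\begin{enumerate}
\item Let $S(t,s)$ be the evolution operator of \eqref{eq:lin} on
$L^2(\R^2;e^{2(ax+by)}dxdy)$. For every $a>0$ and $b\in\R$,
$$e^{\Lambda(a,b)t}\le\sup_{s\ge0}\|S(s+t,s)\|\le
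C(1+t)^2e^{\Lambda(a,b)t}$$
(Theorem~\ref{thm:growth}). The rate is explicit. For the outermost line
solitons through a given point, replace the arcs
$\k_i\le p\le\k_j$ of the curve $(p,p^2,p^3)$ by their chords. Write
$(a,b,\Lambda)$ as a difference of two points of the new curve, and
maximize $\Lambda$ over the given point.
\item For each $[i,j]$-soliton there is a threshold
$\a_*\in[0,\k_j-\k_i]$. With the weight $e^{\a z_{ij}}$, the above supremum
grows exponentially if $\a>\a_*$, and an asymptotic formula of Mizumachi's
form holds if $0<\a<\a_*$ (Theorem~\ref{thm:AS}). For both line solitons of
O-type and the larger one of P-type, $\a_*=\k_j-\k_i$. The same is true of
the $[1,M]$-soliton of every totally positive web.
\item For the smaller line soliton of P-type and every $0<\a<\k_3-\k_2$, a
solution either grows exponentially or obeys the asymptotic formula
(Theorem~\ref{thm:P}).
\end{enumerate}

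We do not use Darboux transformations or resolvents. We write the Green
function of \eqref{eq:lin} as the derivative of a product of two Airy-type
integrals of Jost solutions. Its size is given by an explicit homogeneous
function $E$. Around one vertex of the network, $E$ can be estimated
directly, and compactness then gives the growth rate with an arbitrarily
small loss. Homogeneity removes the loss. The cases of equality in the
resulting bound yield the asymptotic profile.

Several ingredients are known. Squared eigenfunctions were used to solve
the linearized KdV equation in \cite{Sachs,HS}. For $u=0$, the expression
of the Green function by Airy functions goes back to \cite{Red}. Contour
integrals of products of Jost solutions, and partial sums of their
residues, appear in the Green functions of the Lax operator in \cite{BPP}.
We also use the contour plots of \cite{KW} and the non-crossing property of
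\cite{ARW}.

Our results are linear. At $\a=\a_*$ we obtain only a polynomial bound. We
consider one exponential weight at a time, so the spectral question left
open in \cite{Miz26}, where the weight is a maximum of two exponentials, is
not addressed.

\section{Preliminaries}
The letters $C$ and $\delta$ denote positive constants that may change from
line to line.

\subsection{Multi-line solitons and Jost solutions}
For $\bx=(x,y,t)$ and $I\subset\{1,\dots,M\}$, put
$$\theta(p)=\theta(\bx,p)=px+p^2y-p^3t\,,\quad\theta_k=\theta(\k_k)\,,\quad
\theta_I=\sum_{k\in I}\theta_k\,,\quad
\nu_I=\prod_{k,l\in I,\,k<l}(\k_l-\k_k)\,.$$
Let $0<N<M$, and let $V\subset\R^M$ be the column space of an $M\times N$
matrix $(a_{kn})$ of rank $N$ whose maximal minors $\Delta_I$ are
nonnegative. We call $I$ a \emph{basis} of $V$ if $\Delta_I>0$. With
$f_n=\sum_ka_{kn}e^{\theta_k}$, the multi-line soliton is
$$u=2\pd_x^2\log\tau\,,\qquad
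\tau=\Wr(f_1,\dots,f_N)=\sum_I\Delta_I\nu_Ie^{\theta_I}\,.$$
No genericity is assumed. The functions
$w_I=\Delta_I\nu_Ie^{\theta_I}/\tau$ and their derivatives are bounded in
terms of the $\k_k$ only. The Jost solution and the dual Jost solution are
$$\Phi(\bx,p)=e^{\theta(p)}\sum_Iw_I\prod_{k\in I}(p-\k_k)\,,\qquad
\Phi^*(\bx,p)=e^{-\theta(p)}\sum_Iw_I\prod_{k\in I}(p-\k_k)^{-1}\,.$$
By \cite[Lemma~2.2]{Miz24}, every product $w=\Phi(\cdot,p)\Phi^*(\cdot,q)$
satisfies
\begin{equation}\label{eq:adj}
\pd_x(4\pd_tw+\pd_x^3w+6u\pd_xw)+3\pd_y^2w=0\,.
\end{equation}
Let $\Phi_k=\Phi(\cdot,\k_k)$,
$\Phi_k^*=\operatorname{Res}_{p=\k_k}\Phi^*$, $\bPhi=(\Phi_k)_k$ and
$\bPhi^*=(\Phi^*_k)_k$. Then
\begin{equation}\label{eq:Phi}
\bPhi\in V^\perp\,,\quad\bPhi^*\in V\,,\quad
|\pd_x^n\Phi_k|\lesssim e^{\theta_k}\,,\quad
|\pd_x^n\Phi^*_k|\lesssim e^{-\theta_k}\,.
\end{equation}
The inclusions follow from $\tau\Phi=\Wr(f_1,\dots,f_N,e^{\theta(p)})$ and
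$\tau\Phi_k^*=\sum_{|I|=N-1}\nu_Ie^{\theta_I}\Delta_{(I,k)}$, where row $k$
is placed last in the minor $\Delta_{(I,k)}$.

\subsection{Line solitons of $u$}
A basis is \emph{dominant} at $\bx$ if it maximizes $\theta_I(\bx)$ among
all bases. We write $k\sim l$ at $\bx$ if $k=l$ or if two dominant bases
have symmetric difference $\{k,l\}$. The dominant bases are the bases of
$V_\bx=\lim_{L\to\infty}\diag(e^{L\theta_k})V$. Hence $\sim$ is an
equivalence relation. Its \emph{classes} are the connected components of
the matroid of $V_\bx$, and $V_\bx$ is a direct sum of subspaces supported
in the classes (\cite[Chapter~4]{Ox}).

For $\xi\in\R^M$, let $\min_\xi\theta$ and $\max_\xi\theta$ be the extrema
of $\theta_k$ over the support of $\xi$. Let $I$ be dominant at $\bx$. For
$k\notin I$, let $\xi^k\in V^\perp$ be supported in $I\cup\{k\}$ with
$\xi^k_k=1$. For $l\in I$, let $\eta^l\in V$ vanish on $I\setminus\{l\}$
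with $\eta^l_l=1$. Since
$\xi^k_l=-\eta^l_k=\pm\Delta_{I\cup\{k\}\setminus\{l\}}/\Delta_I$, we have
at $\bx$
\begin{equation}\label{eq:fund}
\min_{\xi^k}\theta=\theta_k\,,\quad\max_{\eta^l}\theta=\theta_l\,,\qquad
\xi=\sum_{k\notin I}\xi_k\xi^k\ \ (\xi\in V^\perp)\,,\quad
\eta=\sum_{l\in I}\eta_l\eta^l\ \ (\eta\in V)\,.
\end{equation}
These extrema are attained only in the classes of $k$ and $l$. Suppose that
$i<j$ and that $I\ni i$ and $I\cup\{j\}\setminus\{i\}$ are both dominant.
Then the supports of $\xi^j$ and $\eta^i$ meet exactly in $\{i,j\}$. We
call $(\xi^j,\eta^i)$ an \emph{exchange pair} for $i\sim j$.

\begin{lemma}\label{lem:class}
Let $t>0$.
\begin{enumerate}
\item Each class has at most three elements. There are no indices
$k<l<k'<l'$ with $k\sim k'$ and $l\sim l'$.
\item Suppose $\{k\mid\theta_k=\theta_i\}=\{i,j\}$ with $i<j$. Then
$i\sim j$ if and only if there are $\xi\in V^\perp$ and $\eta\in V$ with
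$\xi_i\eta_i\ne0$ and $\min_\xi\theta=\theta_i=\max_\eta\theta$.
\item If $\{i,j\}$ is a class at $\bx$, it is a class at all nearby points
where $\theta_i=\theta_j$. If $i\ne j$ lie in a class with three elements,
then $\{i,j\}$ is a class along a segment that ends at $\bx$ and has the
same $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The cubic $\theta$ is constant on a class, which bounds its size. So in
the second claim $k\not\sim l$. By the direct sum structure there is a set
$I$ such that $Ikl$ and $Ik'l'$ are bases of $V_\bx$ and $Ikk'$ is not.
This contradicts the relation
$\Delta_{Ikk'}\Delta_{Ill'}=\Delta_{Ikl}\Delta_{Ik'l'}
+\Delta_{Ikl'}\Delta_{Ilk'}$ for the nonnegative minors of $V_\bx$.

(2) If $i\sim j$, take an exchange pair. Conversely, the restrictions of
$\xi$ and $\eta$ to $\{i,j\}$ lie in $V_\bx^\perp$ and $V_\bx$. If $\{i\}$
were a class, the $i$-th unit vector would lie in both spaces.

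(3) Near $\bx$, the dominant bases are found by maximizing in each class
separately. A connected matroid with two or three elements is uniform. For
a class $\{i,j,m\}$, move along $\theta_i=\theta_j$ to the side
$\theta_m<\theta_i$ if the rank is $1$, and to the other side if it is $2$.
\end{proof}

For $i<j$, let $\cC_{ij}=\{\bx\mid t=1,\ i\sim j\text{ at }\bx\}$. We say
that $u$ \emph{has an $[i,j]$-soliton} if $\cC_{ij}\ne\emptyset$. These
sets form the contour plot of \cite{KW} for $t\to+\infty$. Put
$$\Omega(\bx)=\bigcup_{i<j,\ i\sim j}(\k_i,\k_j)\,,\qquad
\cO=\{\Omega(\bx)\mid t=1\}\,.$$
The family $\cO$ is finite and contains $\emptyset$. By
Lemma~\ref{lem:class}(1), each interval of $\Omega(\bx)$ is spanned by one
class, and different intervals have disjoint closures. Each interval
contains a critical point of $\theta$, and a class with three elements
encloses both. Hence, by Lemma~\ref{lem:class}(3), every $\Omega\in\cO$
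occurs at a point where its intervals are spanned by classes with two
elements.

We often use the identity
\begin{equation}\label{eq:newton}
\theta(p)-\theta_i=(p-\k_i)z_{ij}+(p-\k_i)(p-\k_j)\{y-(\sigma_{ij}+p)t\}\,.
\end{equation}
Let $\be_{ij}(r)$ be the point with $t=1$, $z_{ij}=0$ and
$y=\sigma_{ij}+r$. At this point
$\theta(p)-\theta_i=(p-\k_i)(p-\k_j)(r-p)$. Let
$\Sigma_{ij}=\{\be_{ij}(r)\mid\k_i\le r\le\k_j\}$.

\subsection{Partial sums of residues}
For $0\le m\le M$, define a bilinear form on $V^\perp\times V$ by
$B_m(\xi,\eta)=\sum_{k\le m}\xi_k\eta_k$. Thus $B_0=B_M=0$. For two points
$\bx$ and $\bx'$, write
$$\bX=(X,Y,T)=\bx-\bx'\,,\quad\Theta(p)=\theta(\bX,p)\,,\quad
\Theta_k=\Theta(\k_k)\,,$$
$$R_m^-=B_m(\bPhi(\bx),\bPhi^*(\bx'))\,,\quad
\rho_m^-=\max\bigl\{\min_\xi\theta(\bx)-\max_\eta\theta(\bx')\bigm|
B_m(\xi,\eta)\ne0\bigr\}\,,$$
where $\max\emptyset=-\infty$. Define $R_m^+$ and $\rho_m^+$ by
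interchanging $\bx$ and $\bx'$. If $B_m(\xi,\eta)\ne B_n(\xi,\eta)$, the
two supports share an index between $m$ and $n$. Therefore
\begin{equation}\label{eq:cut}
\rho_m^\pm\le\max\bigl(\{\rho_n^\pm\}\cup
\{\mp\Theta_k\mid\min(m,n)<k\le\max(m,n)\}\bigr)\,.
\end{equation}
If $B_m\ne0$, then $\rho_m^\pm$ is continuous and piecewise linear with
finitely many pieces. Recall that such a function attains its supremum over
a closed polyhedron whenever the supremum is finite. A finite supremum over
some of the variables is again piecewise linear.

\begin{lemma}\label{lem:size}
$e^{\rho_m^\pm}\lesssim\sum_{n,n'<M}|\pd_x^n\pd_{x'}^{n'}R_m^\pm|\lesssim
e^{\rho_m^\pm}$.
\end{lemma}
\begin{proof}
The upper bound follows from \eqref{eq:Phi} and \eqref{eq:fund}. For the
lower bound it suffices to write given $\xi\in V^\perp$ and $\eta\in V$ as
$$\xi=\sum_{n<M}c_n\pd_x^n\bPhi(\bx)\,,\quad
\eta=\sum_{n<M}c_n'\pd_x^n\bPhi^*(\bx)\,,\qquad
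|c_n|\lesssim e^{-\min_\xi\theta}\,,\quad
|c_n'|\lesssim e^{\max_\eta\theta}\,.$$
We have $\pd_x^n\Phi_k=e^{\theta_k}P_n(\k_k)$, where $P_n$ is monic of
degree $N+n$ with bounded coefficients. Interpolate $\xi_ke^{-\theta_k}$ by
a polynomial of degree less than $M$, and subtract $\sum c_nP_n$ to leave a
remainder $P$ of degree less than $N$. Then
$(e^{\theta_k}P(\k_k))_k\in V^\perp$. So $P(\pd_x)f_n=0$ at $\bx$ for all
$n$, and $P=0$ because $\tau\ne0$.

Let $\Pi(p)=\prod_k(p-\k_k)$. Then
$(-\pd_x)^n\Phi_k^*=e^{-\theta_k}P_n^*(\k_k)/\Pi'(\k_k)$ with $P_n^*$ monic
of degree $M-N+n$. The same procedure leaves $\tilde\eta\in V$ with
$\tilde\eta_k=e^{-\theta_k}P(\k_k)/\Pi'(\k_k)$ and $\deg P<M-N$. Hence
$\sum_k\k_k^n\tilde\eta_ke^{\theta_k}=0$ for $n<N$, and $\tilde\eta=0$
because $\tau\ne0$.
\end{proof}

\subsection{Weighted spaces}
Let $a>0$ and $\cX_{a,b}=L^2(\R^2;e^{2(ax+by)}dxdy)$. The operator
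$\pd_x^{-1}=-\int_x^\infty$ is bounded on this space. The symbol of
$\mL_0=-\frac14(\pd_x^3+3\pd_x^{-1}\pd_y^2)$ is
$-\frac14(\lambda^3+3\mu^2/\lambda)$, where $\Re\lambda=-a$ and
$\Re\mu=-b$. Its real part is at most $C-\frac{3a}4(\Im\lambda)^2$. Hence
$\|\pd_xe^{t\mL_0}\|\lesssim t^{-1/2}$ for $0<t\le1$. Duhamel's formula and
the singular Gronwall inequality give a unique evolution operator $S(t,s)$
of \eqref{eq:lin} for $t\ge s$. Uniformly in $s$,
\begin{equation}\label{eq:smooth}
\|S(t,s)\|\le Ce^{C(t-s)}\,,\qquad\|S(s+1,s)\pd_x\|\le C\,.
\end{equation}

\section{The Green function of the linearized equation}
Let $T>0$, $p_0=Y/3T$ and $\zeta=X+Y^2/3T$. If $\zeta>0$, let $p_-<p_+$ be
the critical points of $\Theta$. Otherwise let $p_\pm=p_0$. In both cases
$\Theta$ increases on $[p_-,p_+]$ and decreases elsewhere. Put
$$m_-=\#\{k\mid\k_k<p_-\}\,,\quad m_+=\#\{k\mid\k_k\le p_+\}\,,$$
$$E^\pm=\max\{\mp\Theta(p_\pm),\,\rho^\pm_{m_\pm}\}\,,\qquad E=E^-+E^+\,.$$
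The function $E$ is homogeneous of degree one in $(\bx,\bx')$. By
\eqref{eq:cut} it is continuous, and $E(\bx,\bx-\bX)$ is continuous in
$\bX$ uniformly in $\bx$.

Let $K^-(p)=\Phi(\bx,p)\Phi^*(\bx',p)$ and
$K^+(p)=\Phi(\bx',p)\Phi^*(\bx,p)$. Then
$$K^\pm(p)=e^{\mp\Theta(p)}\Bigl(1+\sum_k\frac{r_k^\pm}{p-\k_k}\Bigr)\,,
\qquad\operatorname{Res}_{p=\k_k}K^\pm=R_k^\pm-R_{k-1}^\pm\,,$$
where the $r_k^\pm$ and their derivatives are bounded. For $\pm(c-p_0)>0$
with $c\ne\k_k$, define
\begin{equation}\label{eq:A}
A^\pm=\frac1{2\pi i}\int_{\Re p=c}K^\pm(p)\,dp-R_m^\pm\,,\qquad
m=\#\{k\mid\k_k<c\}\,.
\end{equation}
The integrals converge because
$\Re\Theta(c+is)=\Theta(c)-(Y-3cT)s^2$, and $A^\pm$ does not depend on $c$.
Let $F=2A^-A^+$.

\begin{proposition}\label{prop:green}
For $t>t'$ and $v_0\in\cX_{a,b}$,
$$\pd_x^{-1}S(t,t')v_0=-\int_{\R^2}F(\bx,\bx')v_0(x',y')\,dx'dy'\,.$$
\end{proposition}

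The proof rests on two estimates. Let $A_0^\pm$ be defined by \eqref{eq:A}
with $K^\pm=e^{\mp\Theta}$ and $R^\pm_m=0$. Let
$H_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$.

\begin{lemma}\label{lem:airy}
For $m=m_\pm$, with constants that depend only on the $\k_k$,
$$|A^\pm+R_m^\pm-A_0^\pm|+T^{1/3}|A_0^\pm|\lesssim e^{\mp\Theta(p_\pm)}\,.$$
If $T\ge1$, then also
$|\pd_xA^\pm+\pd_xR_m^\pm|\lesssim|\bX|e^{\mp\Theta(p_\pm)}$.
\end{lemma}
\begin{proof}
We treat $A^-$. For $c<p_0$ and $s\in\R$,
$$\frac1{2\pi i}\int_{\Re p=c}e^{\Theta(p)+(p-c)s}dp
=e^{\Theta(c)}g(\Theta'(c)+s)\,,\quad
g=H_{Y-3cT}*\bigl\{(3T)^{-1/3}\Ai((3T)^{-1/3}\,\cdot\,)\bigr\}\,.$$
Since $\Ai$ and its primitive are bounded, $|g|\lesssim T^{-1/3}$ and the
integrals of $g$ over intervals are uniformly bounded. Write
$(p-\k_k)^{-1}=\pm\int_0^\infty e^{\mp(p-\k_k)s}ds$ for $\pm(c-\k_k)>0$. By
the second mean value theorem, each pole term contributes
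$O(e^{\Theta(c)})$. Letting $c\uparrow p_-$ gives the first estimate.

The function $\pd_xK^-$ has the same form as $K^-$, apart from the term
$pe^{\Theta(p)}$. This term contributes $e^{\Theta(c)}(cg+g')(\Theta'(c))$.
The bound $|\Ai'(s)|\lesssim1+|s|^{1/4}$ then gives the second estimate.
\end{proof}

By Lemmas~\ref{lem:size} and \ref{lem:airy},
\begin{equation}\label{eq:FE}
|F|\lesssim e^E\,,\qquad|\pd_xF|\lesssim|\bX|e^E\qquad\text{for $T\ge1$.}
\end{equation}

\begin{lemma}\label{lem:crude}
If $\zeta\le0$, then $E=0$. For all $T>0$,
$$E+aX+bY\le CT-a|\zeta|-aY^2/3T+bY\,.$$
\end{lemma}
\begin{proof}
By \eqref{eq:cut}, $\rho^-_{m_-}\le\max_{\k_k\ge p_-}\Theta_k$ and
$\rho^+_{m_+}\le-\min_{\k_k\le p_+}\Theta_k$. This proves the first claim.
Let $\zeta>0$ and $\ell=p_+-p_-$. Then $\zeta=\frac34T\ell^2$ and
$\Theta(p_-+s)-\Theta(p_-)=Ts^2(\frac32\ell-s)$. Moreover
$\rho^\pm_{m_\pm}=-\infty$ unless $p_\pm\in[\k_1,\k_M]$. Hence
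$E^\pm\le\mp\Theta(p_\pm)+CT\ell$, and
$E\le T(C\ell-\ell^3/2)\le CT-2a\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
Write $A_0^-A_0^+$ as a double integral in $(p,q)$ and put $\lambda=p-q$.
The integral in $p+q$ is Gaussian, and we find
$$2A_0^-A_0^+=\frac1{2\pi i}\int_{\Re\lambda=-a}
\frac{e^{\lambda\zeta-\lambda^3T/4}}{\sqrt{-3\pi\lambda T}}\,d\lambda\,.$$
A Gaussian integration in $\mu$ shows that this is the kernel of
$-\pd_x^{-1}e^{T\mL_0}$. For $T\le1$ we have
$|F-2A_0^-A_0^+|\lesssim T^{-1/3}e^E$. By Lemma~\ref{lem:crude} and Young's
inequality, this difference defines an operator of norm $O(T^{1/6})$ on
$\cX_{a,b}$.

It follows that $w=-\int Fv_0\,dx'dy'$ belongs to
$C([t',\infty);\cX_{a,b})$ and that $w(t')=\pd_x^{-1}v_0$. Since $F$ is a
superposition of products $\Phi(\bx,p)\Phi^*(\bx,q)$, the function $w$
solves \eqref{eq:adj} in the sense of distributions. So does
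$\pd_x^{-1}S(t,t')v_0$. By the Fourier transform, both satisfy Duhamel's
formula with the source $-\frac32\{\pd_x(uw)-w\pd_xu\}$. The singular
Gronwall inequality shows that they coincide.
\end{proof}

We also need the behavior of $A^\pm$ when a saddle point passes a pole. Fix
$i<j$ and put
\begin{gather*}
d=\k_j-\k_i\,,\quad Z=z_{ij}(\bX)\,,\quad Y_-=Y-(2\k_i+\k_j)T\,,\quad
Y_+=(\k_i+2\k_j)T-Y\,,\\
h_\pm=\int_{-\infty}^{Y_\pm}H_{T/d}(s)\,ds\,.
\end{gather*}

\begin{lemma}\label{lem:erf}
Let $0<2\mu<\min_k(\k_{k+1}-\k_k)$. There is $\delta>0$ such that if
$T\ge1$ and $Y_-,Y_+\ge-2\mu T$, then with
$g_\pm=T^{-1/2}e^{2\mu|Z|-\delta Y_\pm^2/T}$,
\begin{align*}
A^-&=-(1-h_-)R^-_{i-1}-h_-R^-_i+O(e^{\Theta_i}g_-)\,,\\
A^+&=-(1-h_+)R^+_j-h_+R^+_{j-1}+O(e^{-\Theta_j}g_+)\,.
\end{align*}
The same holds with $\pd_xA^\pm$ and $\pd_xR_m^\pm$ in place of $A^\pm$ and
$R_m^\pm$.
\end{lemma}
\begin{proof}
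Let $p=\k_i+s$. By \eqref{eq:newton},
$$\Theta(p)-\Theta_i=sZ+s(s-d)(Y_--sT)=\varphi_0+\varphi_1\,,$$
where $\varphi_0=dTs^2-dY_-s$ and $\varphi_1=sZ+s^2Y_--s^3T$. If
$Y_-\ge2\mu T$, take $c=\k_i+\mu$ in \eqref{eq:A}. The integral is
$O(T^{-1/2}e^{\Theta_i+\mu|Z|-\mu dY_-/4})$, and
$1-h_-\le e^{-dY_-^2/4T}$. This gives the claim, since $Y_-\lesssim T$.

If $|Y_-|\le2\mu T$, take $c=\k_i-\mu$. The term
$(R_i^--R_{i-1}^-)e^{\varphi_0}/s$ contributes $-h_-(R_i^--R_{i-1}^-)$. The
rest of $K^-$ is holomorphic for $|\Re s|\le\mu$, and we integrate it along
$\Re s=Y_-/2T$. On this line $\varphi_0=-dT|s|^2$ and
$\Re\varphi_1=(Z+T|s|^2)\Re s$. So the integrand is
$$O\bigl(e^{\Theta_i}(1+|Z|+T|s|^2)e^{\mu|Z|-dT|s|^2/2}\bigr)\,,$$
and its integral is $O(e^{\Theta_i}g_-)$. The same argument applies to
$\pd_xK^-$. For $A^+$, note that
$\Theta_j-\Theta(\k_j-s)=sZ+s(s-d)(Y_+-sT)$.
\end{proof}

\section{Growth rates in exponentially weighted spaces}
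Let $\Omega$ be a finite union of bounded open intervals with disjoint
closures. For a continuous function $g$ on $\R$, let $g_\Omega$ be the
continuous function that equals $g$ off $\Omega$ and is affine on each
interval. Let $\gamma(p)=(p,p^2,p^3)$. For $a>0$ and $b\in\R$, define
$\Lambda_\Omega(a,b)$ by
\begin{equation}\label{eq:chord}
\gamma_\Omega(q)-\gamma_\Omega(p)=(a,b,\Lambda_\Omega(a,b))\,.
\end{equation}
The second component of $\gamma_\Omega$ is convex. Hence $p<q$ exist, and
they are unique unless both lie in the closure of one interval. In either
case $\Lambda_\Omega$ is well defined. For instance,
$\Lambda_\emptyset=a^3/4+3b^2/4a$. Put
$$\Lambda(a,b)=\max_{\Omega\in\cO}\Lambda_\Omega(a,b)\,,\qquad
\cN(t)=\sup_{s\ge0}\|S(s+t,s)\|_{B(\cX_{a,b})}\,.$$

\begin{theorem}\label{thm:growth}
Let $u$ be any regular multi-line soliton, $a>0$ and $b\in\R$. Then
$$e^{\Lambda(a,b)t}\le\cN(t)\le C(1+t)^2e^{\Lambda(a,b)t}
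\quad\text{for $t\ge0$.}$$
\end{theorem}

We first express $\Lambda_\Omega$ as a Legendre transform. For $T>0$, let
$$\cI_\Omega(\bX)=\max\{\Theta(q)-\Theta(p)\mid p\le q,\
p,q\notin\Omega\}\ge0\,.$$
It vanishes on $\Sigma_{kl}$ if $(\k_k,\k_l)\subset\Omega$. Let $J_p$ be
the component of $\overline\Omega$ that contains $p$, or $\{p\}$ if there
is none.

\begin{lemma}\label{lem:legendre}
We have $\Lambda_\Omega(a,b)=\max_{T=1}\{aX+bY-\cI_\Omega(\bX)\}$. Let
$p,q$ be as in \eqref{eq:chord}. There is a maximizer for which
$\Theta_\Omega$ is constant on $J_p$ and on $J_q$, the points $p_-$ and
$p_+$ lie in the relative interiors of $J_p$ and $J_q$, and
$\cI_\Omega(\bX)>0$ unless $J_p=J_q$.
\end{lemma}
\begin{proof}
For $T=1$ we have
$aX+bY-\Lambda_\Omega=\Theta_\Omega(q)-\Theta_\Omega(p)$. This is a convex
combination of differences that enter $\cI_\Omega$, so it is at most
$\cI_\Omega(\bX)$.

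If $J_p=J_q$, choose $\bX$ so that $\Theta$ takes the same value at the
ends and at the midpoint of $J_p$. Both sides then vanish. Otherwise choose
$(X,Y)$ so that $\Theta'$ has mean zero over $J_p$ and over $J_q$. This is
possible because the midpoints differ. Then $\Theta_\Omega$ is constant on
$J_p$ and $J_q$, increases strictly between them and decreases elsewhere.
So equality holds again.
\end{proof}

In particular, $\Lambda_\Omega$ is convex and increases with $\Omega$. Let
$$\cE(\bX)=\inf_{a>0,\,b\in\R}\{\Lambda(a,b)T-aX-bY\}\,.$$
Then $-\cI_\Omega\le\cE$ for $\Omega\in\cO$. The function $aX+bY+\cE$ is at
most $\Lambda(a,b)T$. Using nearby weights, it is also at most
$CT-\delta(|X|+|Y|)$. Hence
\begin{equation}\label{eq:int}
\int_{\R^2}e^{aX+bY+\cE(\bX)}dXdY\lesssim T^2e^{\Lambda(a,b)T}
\quad\text{for $T\ge1$.}
\end{equation}

The next lemma treats the solitons that describe $u$ locally for large $t$.

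\begin{lemma}\label{lem:local}
Let $\bx_0$ be a point with $t_0=1$. Let $V'$ be a totally nonnegative
$N$-plane whose bases are all dominant bases of $V$ at $\bx_0$. Then the
kernel $F'$ of $V'$ satisfies $|F'|\le Ce^{-\cI_{\Omega(\bx_0)}(\bX)}$ for
$T\ge1$, where $C$ depends only on the $\k_k$.
\end{lemma}
\begin{proof}
The plane $V'$ splits along the classes at $\bx_0$. So the residues of its
$K^\pm$ sum to zero over each class. By Lemma~\ref{lem:airy} and
\eqref{eq:Phi},
\begin{equation}\label{eq:local}
|A^-|\lesssim e^{\Theta(p_-)}+\sum e^{\min(\Theta_k,\Theta_{k'})}\,,\qquad
|A^+|\lesssim e^{-\Theta(p_+)}+\sum e^{-\max(\Theta_l,\Theta_{l'})}\,.
\end{equation}
The sums run over $k\sim k'$ with $\k_k<p_-\le\k_{k'}$ and over $l\sim l'$
with $\k_l\le p_+<\k_{l'}$.

We have $\Theta(p_-)\le\Theta(p_+)$, $\Theta_{k'}\le\Theta(p_+)$ and
$\Theta(p_-)\le\Theta_l$. If
$\min(\Theta_k,\Theta_{k'})>\max(\Theta_l,\Theta_{l'})$, the monotonicity
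of $\Theta$ forces $k<l<k'<l'$. Lemma~\ref{lem:class}(1) excludes this.
Thus $|F'|\lesssim1$.

Let $p\le q$ lie outside $\Omega(\bx_0)$. We must show
$|F'|\lesssim e^{\Theta(p)-\Theta(q)}$. If $p\ge p_+$ or $q\le p_-$, this
follows from $|F'|\lesssim1$. Otherwise $\Theta(p_-)\le\Theta(p)$, and
either $p\le\k_k$ or $\k_{k'}\le p<p_+$. So $|A^-|\lesssim e^{\Theta(p)}$,
and in the same way $|A^+|\lesssim e^{-\Theta(q)}$.
\end{proof}

Since $\cN$ is submultiplicative, the limit
$\beta=\lim_{t\to\infty}t^{-1}\log\cN(t)$ exists and
$\cN(t)\ge e^{\beta t}$.

\begin{lemma}\label{lem:bohl}
$\beta\le\Lambda(a,b)$.
\end{lemma}
\begin{proof}
Fix $\bX$ with $T\ge1$, and let $\bx_n'$ be points with $t_n'\to\infty$.
Then $F(\bx_n'+\bX,\bx_n')$ is the kernel of
$V_n=\diag(e^{\theta_k(\bx_n')})V$ at $(\bX,0)$. Along a subsequence, $V_n$
tends to a totally nonnegative plane $V'$, and the kernels converge.

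For all bases $I$ of $V'$ and $I'$ of $V$, the numbers
$(\theta_I-\theta_{I'})(\bx_n')$ are bounded below. The distance to a
nonempty polyhedron is at most a constant times the largest violation of
its defining inequalities (\cite{Hof}). So $\bx_n'$ stays at a bounded
distance from the cone on which all bases of $V'$ are dominant. This cone
therefore contains a point with $t=1$, and Lemma~\ref{lem:local} applies.
We obtain
$$\limsup_{t'\to\infty}\,\sup_{x',y'}|F(\bx'+\bX,\bx')|\le Ce^{\cE(\bX)}\,.$$
Lemma~\ref{lem:crude} allows us to integrate this against $e^{aX+bY}$. By
Young's inequality, \eqref{eq:int} and \eqref{eq:smooth},
$$\|S(s+T+1,s)\|\le CT^2e^{\Lambda T}\quad\text{for $s\ge s(T)$,}$$
with $C$ independent of $T$. Iteration gives
$(T+1)\beta\le\Lambda T+\log(CT^2)$. Now let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:scale}
If $t>t'\ge0$, then $E(\bx,\bx')+aX+bY\le\beta T$.
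\end{lemma}
\begin{proof}
Since $E=0$ for $\zeta\le0$ and $a>0$, the case $\zeta<0$ follows from the
case $\zeta=0$. By continuity it suffices to treat a dense subset of
$\{\zeta>0\}$. We may therefore assume the following. The dominant bases at
$\bx$ and $\bx'$ are unique, and $p_\pm\ne\k_k$ for all $k$. Different
exponents in the exponential sums $\tau(\bx)\tau(\bx')R^\pm_m$ take
different values. Finally $\rho^\pm_{m_\pm}\ne\mp\Theta(p_\pm)$, which is
generic because $\Theta(p_\pm)$ is not linear on any open set.

Evaluate \eqref{eq:A} with $c=p_\pm$ at $(L\bx+\bh,L\bx'+\bh')$, where
$\bh,\bh'$ lie in the unit disc of the plane $t=0$ and $L\to\infty$. By
Laplace's method, the integral term equals
$$(c_1+o(1))L^{-1/2}e^{\mp L\Theta(p_\pm)\mp\theta(\bh-\bh',p_\pm)}\,,
\quad c_1\ne0\,.$$
If $B_{m_\pm}\ne0$, a single exponential dominates $R^\pm_{m_\pm}$ and its
derivatives. By Lemma~\ref{lem:size},
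$$R^\pm_{m_\pm}=(c_2+o(1))e^{L\rho^\pm_{m_\pm}+\ell(\bh,\bh')}\,,
\quad c_2\ne0\,,$$
with $\ell$ linear. Hence for large $L$ the kernel $F$ has one sign on
these discs, and $|F|\gtrsim L^{-1}e^{LE(\bx,\bx')}$. Testing with the
indicator functions of the discs gives
$$L^{-1}e^{L(E+aX+bY)}\lesssim\|\pd_x^{-1}S(Lt,Lt')\|\lesssim\cN(LT)\,.$$
The lemma follows as $L\to\infty$.
\end{proof}

Lemmas~\ref{lem:bohl} and \ref{lem:scale} hold for all weights, so
\begin{equation}\label{eq:key}
E(\bx,\bx')\le\cE(\bX)\quad\text{for $t>t'\ge0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The upper bound follows from Proposition~\ref{prop:green}, \eqref{eq:FE},
\eqref{eq:key}, \eqref{eq:int} and \eqref{eq:smooth}.

For the lower bound, let $\Omega=\Omega(\bx_0)\in\cO$, where the intervals
are spanned by classes with two elements. Take $\bX$ from
Lemma~\ref{lem:legendre}, and let $\bx'=L\bx_0$ and $\bx=\bx'+\bX$. If
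$J_p=\{p\}$, then $E^-\ge\Theta(p)$. If $J_p=[\k_i,\k_j]$, then
$i\le m_-<j$ and $\Theta_i=\Theta_j$. An exchange pair at $\bx_0$ then
gives $\rho^-_{m_-}\ge\Theta_i$ for large $L$. In both cases
$E^-\ge\Theta_\Omega(p)$, and likewise $E^+\ge-\Theta_\Omega(q)$. By
Lemma~\ref{lem:scale}, $\beta\ge E+aX+bY\ge\Lambda_\Omega(a,b)$.
\end{proof}

\begin{remark}
The factor $(1+t)^2$ cannot be lowered in general. Let
$\tau=e^{\theta_1}+e^{\theta_2}$ and use the weight
$e^{\theta_2-\theta_1}$. Consider the open cone where $\k_1<p_-<p_+<\k_2$
and $z_{12}(\bx')<0<z_{12}(\bx)$. On its closed subcones
$F\asymp R_1^-R_1^+\asymp e^{\Theta_1-\Theta_2}$ for large $T$. Testing
with discs of radius $\delta T$ gives $\cN(T)\gtrsim T^2e^{\Lambda T}$.
\end{remark}

\section{Asymptotic linear stability of multi-line solitons}
Fix $i<j$. We write $z$, $\sigma$, $\omega$, $\be$, $\Sigma$, $\cC$ without
the subscript $ij$, and $d=\k_j-\k_i$. Take $(a,b)=(\a,\a\sigma)$. Then
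$e^{-\a\omega t}\cN(t)$ measures the growth of $\|e^{\a z}v\|_{L^2}$.
Define
\begin{equation*}
\a_*=\max\{\a\ge0\mid\a Z\le\cI_\Omega(\bX)\text{ for all $\Omega\in\cO$
and all $\bX$ with $T=1$}\}\,.
\end{equation*}
By Lemma~\ref{lem:legendre}, $\Lambda(\a,\a\sigma)\le\a\omega$ if and only
if $\a\le\a_*$. Recall that $dZ=\Theta_j-\Theta_i$. Testing with $p_-=\k_i$
and $p_+=\k_j$, we see that $\a_*\le d$ and that
\begin{equation}\label{eq:full}
\a_*=d\iff\text{$u$ has no $[k,l]$-soliton with $k<i<l$ or $k<j<l$.}
\end{equation}
In particular, $\a_*=d$ for $(i,j)=(1,M)$ and every $u$.

Let $W_t$ be $\frac12$ times the indicator function of
$[(2\k_i+\k_j)t,(\k_i+2\k_j)t]$. Let $\chi_\eps$ be the indicator function
of $\{\bx\mid\dist(\bx/t,\cC)\le\eps\}$.

\begin{theorem}\label{thm:AS}
Let $u$ be any regular multi-line soliton.
\begin{enumerate}
\item If $\a>\a_*$, then $e^{-\a\omega t}\cN(t)\ge e^{\delta t}$.
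\item If $0<\a<\a_*$ and $u$ has no $[i,j]$-soliton, then
$e^{-\a\omega t}\cN(t)\le Ce^{-\delta t}$.
\item If $0<\a<\a_*$ and $u$ has an $[i,j]$-soliton, then
$e^{-\a\omega t}\cN(t)\le C(1+t)$. Let $\Psi$, $\Psi^*$ be given by
\eqref{eq:Psi} below, and let $\eps>0$ be small. If $v(t)=S(t,0)v_0$ and
$e^{\a z}v_0\in L^2\cap L^1_yL^2_x$, then for large $t$,
$$\bigl\|e^{\a z}\bigl\{v(t)-(H_{t/d}*W_t*f)(y)\,\chi_\eps\,
\pd_x(\Phi_i\Phi_j^*)\bigr\}\bigr\|_{L^2}
\le Ct^{-1/4}\|e^{\a z}v_0\|_{L^1_yL^2_x}\,,$$
where $f(y)=4\int_\R v_0\,\Psi\Psi^*|_{t=0}\,dx$.
\end{enumerate}
\end{theorem}

\begin{remark}
Along the $[i,j]$-soliton and away from its vertices, two weights $w_I$ and
$w_{I'}$ dominate. There $\Phi_i\Phi_j^*$ is asymptotic to a nonzero
multiple of $w_Iw_{I'}$, which is the $\operatorname{sech}^2$ profile. So
the main term is a phase shift.
\end{remark}

\begin{remark}
Suppose all $\Delta_I$ are positive. Choose $r$ so that exactly $N-1$ of
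$\k_2,\dots,\k_{M-1}$ exceed $r$. Then $1\sim M$ at $\be_{1M}(r)$. Hence
$\Lambda=\Lambda_{(\k_1,\k_M)}$, and (3) applies to the $[1,M]$-soliton for
all $0<\a<\k_M-\k_1$.
\end{remark}

\begin{corollary}\label{cor:elastic}
Suppose that $\{i,j\}$ is a connected component of the matroid of $V$ and
that \eqref{eq:full} holds. Let $\dot u=d\,\pd u/\pd\theta_j$, where $u$ is
regarded as a function of $\theta_1,\dots,\theta_M$. Then for every
$0<\a<d$, for $v_0$ as above and for large $t$,
\begin{gather}\label{eq:elastic}
\bigl\|e^{\a z}\{v(t)-(H_{t/d}*W_t*f)(y)\,\dot u\}\bigr\|_{L^2}
\le Ct^{-1/4}\|e^{\a z}v_0\|_{L^1_yL^2_x}\,,\\ \notag
f(y)=-\frac1{d^2}\int_\R v_0(x,y)\int_{-\infty}^x\dot u(x',y,0)\,dx'dx\,.
\end{gather}
\end{corollary}

This covers both line solitons of O-type and the $[1,4]$-soliton of P-type,
which are the three unconditional theorems of
\cite[Sections~6.6 and 7.10]{Miz24}. The range of $\a$ is optimal. For
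$\a>d$ the flow grows exponentially, and for $\a=d$ the function
$e^{\a z}\dot u$ is not square integrable in $x$.

\subsection{Concentration of the Green function}
From now until the end of the proof of Theorem~\ref{thm:AS}, let
$0<\a<\a_*$ and $\delta_0=\min(\a,\a_*-\a)$. By \eqref{eq:key},
\begin{equation}\label{eq:stab}
E\le\cE\le\min(0,-\a_*Z)\le-\a Z-\delta_0|Z|\quad\text{for $t>t'\ge0$.}
\end{equation}

\begin{lemma}\label{lem:segment}
If $\Omega\in\cO$ and $(\k_i,\k_j)$ is not one of its intervals, then
$\Lambda_\Omega(\a,\a\sigma)<\a\omega$. For every $\eps>0$ there is
$\delta>0$ such that $\cE+\a Z\le-\delta|\bX|$ whenever
$\dist(\bX/T,\Sigma)\ge\eps$.
\end{lemma}
\begin{proof}
At the maximizer of Lemma~\ref{lem:legendre},
$$\Lambda_\Omega(\a,\a\sigma)-\a\omega=\a Z-\cI_\Omega
\le-(1-\a/\a_*)\cI_\Omega\,.$$
If the left side vanishes, then $J_p=J_q=[\k_k,\k_l]$ for some $k<l$. By
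\eqref{eq:chord}, $\sigma_{kl}=\sigma$ and $\omega_{kl}=\omega$. Hence
$(k,l)=(i,j)$, which proves the first claim.

Let $\mu>0$ be small. Apply \eqref{eq:chord} to the set $(\k_i,\k_j)$ with
$(p,q)=(\k_i-\mu,\k_i+\a)$ and with $(p,q)=(\k_j-\a,\k_j+\mu)$. This gives
two weights close to $(\a,\a\sigma)$. At these weights
$\Lambda\le\Lambda_{(\k_i,\k_j)}$, by the first claim and continuity. Hence
$\cE+\a Z$ is bounded above by both of
\begin{align*}
\Theta(\k_i-\mu)-\Theta_i&=-\mu Z+\mu(d+\mu)(Y_-+\mu T)\,,\\
\Theta_j-\Theta(\k_j+\mu)&=-\mu Z+\mu(d+\mu)(Y_++\mu T)\,.
\end{align*}
Since $T\Sigma=\{Z=0,\ Y_\pm\ge0\}$, these bounds with $\mu\ll\eps$ and
\eqref{eq:stab} give the second claim.
\end{proof}

Assume now that $u$ has an $[i,j]$-soliton, and let
$J=\{r\mid\be(r)\in\cC\}$. We call $\xi\in V^\perp$ \emph{admissible at
$r$} if $\min_\xi\theta\ge\theta_i$ at $\be(r)$. We call $\eta\in V$
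admissible at $r$ if $\max_\eta\theta\le\theta_i$ at $\be(r)$.

\begin{lemma}\label{lem:crest}
If $u$ has a $[k,l]$-soliton, then $z\le0$ on $\Sigma_{kl}$, and $[k,l]$
does not strictly contain $[i,j]$. The set $J$ is a closed interval of
positive length, and its finite endpoints belong to
$\{\k_{i+1},\dots,\k_{j-1}\}$.
\end{lemma}
\begin{proof}
Some $\cI_\Omega$ with $\Omega\in\cO$ vanishes on $\Sigma_{kl}$. Since
$\a_*>0$, we get $z\le0$ there. If $[k,l]\supsetneq[i,j]$ and
$\k_i<r<\k_j$, then $\theta_j>\theta_i$ at $\be_{kl}(r)$, a contradiction.

The set $J$ is a finite union of closed intervals. By
Lemma~\ref{lem:class}(3) it has no isolated points, and at a finite
endpoint $r$ there is a class $\{i,j,m\}$. Then $r=\k_m$, and $i<m<j$ by
the first part. So each interval of $J$ meets $(\k_i,\k_j)$ in a set of
positive length.

Let $\k_i<r_1<r<r_2<\k_j$ differ from all $\k_k$, with $r_1,r_2\in J$. Any
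$\xi$ admissible at $r_2$ and any $\eta$ admissible at $r_1$ are admissible
at $r$. So $r\in J$ by Lemma~\ref{lem:class}(2), and $J$ is connected.
\end{proof}

\begin{lemma}\label{lem:location}
For every $\eps>0$ there is $\delta>0$ such that $E+\a Z\le-\delta|\bX|$
whenever $t'=0$ and $\dist(\bx/t,\cC)\ge\eps$.
\end{lemma}
\begin{proof}
We may take $t=1$. We claim that if $\bX\in\Sigma$ and $E(\bx,\bx')=0$,
then $\bx\in\cC$. Grant this, and fix $\bX\in\Sigma$. The piecewise linear
function $\bx\mapsto E(\bx,\bx-\bX)$ is negative off $\cC$, so it is at
most $-\delta$ where $\dist(\bx,\cC)\ge\eps$. The lemma then follows from
uniform continuity in $\bX$, the compactness of $\Sigma$ and
Lemma~\ref{lem:segment}.

To prove the claim, we first find a set $P$ such that, as $\bh\to0$,
$$E^-(\bx+\bh,\bx')\ge E^-(\bx,\bx')+\min_{p\in P}\theta(\bh,p)+o(|\bh|)\,.$$
If $E^-=\Theta(p_-)$, take $P=\{p_-\}$. Otherwise let $m=m_-$. By
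\eqref{eq:cut}, $E^-\ge\rho_m^-$ nearby. By \eqref{eq:fund}, the maximum
that defines $\rho_m^-(\bx,\bx')$ is attained with $\xi$ equal to some
$\xi^k$. Take for $P$ the points $\k_l$ at which $\min_{\xi^k}\theta(\bx)$
is attained. Thus $P$ is a single point or lies in one class at $\bx$. The
function $E^+$ gives a set $Q$ of the same kind. Since $Z=0$,
\eqref{eq:stab} implies
\begin{equation}\label{eq:tangent}
\min_{p\in P}\theta(\bh,p)-\max_{q\in Q}\theta(\bh,q)\le
\min(0,-\a_*z(\bh))\quad\text{for all $\bh\in\R^3$.}
\end{equation}

Taking $\bh=\pm\bx$, we see that $z(\bx)=0$ and that $\theta(\bx,\cdot)$ is
constant on $P\cup Q$. So $P\cup Q$ has at most three points. On such a
set, $\theta(\bh,\cdot)$ takes arbitrary values up to a constant. Hence
\eqref{eq:tangent} forces $P\cap Q\ne\emptyset$. It also shows that
$P\cup Q$ is not a single point. Therefore $P\cup Q$ lies in one class,
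with least element $k$ and greatest element $l>k$.

If this class is $\{k,l\}$, then \eqref{eq:tangent} gives $z\le0$ on the
plane $z_{kl}=0$. If it has three elements, then $\bx$ is an interior point
of $\Sigma_{kl}$ with $z(\bx)=0$, and $z\le0$ on $\Sigma_{kl}$ by
Lemma~\ref{lem:crest}. In both cases $z=z_{kl}$. Hence $(k,l)=(i,j)$ and
$\bx\in\cC$.
\end{proof}

\subsection{Residues along the crest}
Fix $r_0\in J\cap(\k_i,\k_j)$ different from all $\k_k$. Let
$(\hat\xi,\hat\eta)$ be an exchange pair at $\be(r_0)$, scaled so that
$\hat\xi_i=\hat\eta_j=1$. Define
\begin{equation}\label{eq:Psi}
\Psi^*=\sum_{k\le i}\hat\xi_k\Phi_k^*=B_i(\hat\xi,\bPhi^*)\,,\qquad
\Psi=\sum_{k\ge j}\hat\eta_k\Phi_k=-B_{j-1}(\bPhi,\hat\eta)\,.
\end{equation}
We write $z'=z(\bx')$ and $\theta_k'=\theta_k(\bx')$.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item If $\xi$ is admissible at some $r\in J$, then
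$B_m(\xi,\cdot)=\xi_iB_m(\hat\xi,\cdot)$ for $m=i-1,i$. If $\eta$ is
admissible at some $r\in J$, then
$B_m(\cdot,\eta)=\eta_jB_m(\cdot,\hat\eta)$ for $m=j-1,j$.
\item Let $t'=0$ and $m\in\{i-1,i,j-1,j\}$. For fixed $\xi\in V^\perp$ and
$\eta\in V$,
$$|B_m(\xi,\bPhi^*(\bx'))|\lesssim e^{-\theta_i'+C|z'|}\,,\qquad
|B_m(\bPhi(\bx'),\eta)|\lesssim e^{\theta_j'+C|z'|}\,.$$
\item If $t'=0$, then
$e^{-\a z'}|\Psi\Psi^*(\bx')|\lesssim e^{-\delta_0|z'|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the support of $\xi\in V^\perp$ have least element $k$ and greatest
element $l>k$, and suppose that $u$ has no $[k,l]$-soliton. Apply
Lemma~\ref{lem:class}(2) at $\be_{kl}(r)$ with $r<\k_1$. It shows that
every $\eta\in V$ that vanishes strictly between $k$ and $l$ has
$\eta_k=0$. So some $\xi'\in V^\perp$ is supported in $[k,l-1]$ and has
$\xi_k'=1$. Thus $\xi$ is a sum of vectors supported in shorter intervals.
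The same holds in $V$, with $r>\k_M$. By induction and
Lemma~\ref{lem:crest}, both spaces are spanned by vectors supported in
intervals that do not strictly contain $[i,j]$. It follows that
\begin{equation}\label{eq:null}
\begin{aligned}
B_{i-1}(\xi,\eta)=0&\quad\text{if $\xi$ or $\eta$ vanishes on $[i,j-1]$,}\\
B_j(\xi,\eta)=0&\quad\text{if $\xi$ or $\eta$ vanishes on $[i+1,j]$.}
\end{aligned}
\end{equation}

(1) We first show that $B_{i-1}(\xi,\cdot)=0$ if $\xi$ is admissible at
$r\in J$ and $\xi_i=0$. For $r\ge\k_j$ this is \eqref{eq:null}. If
$r\le\k_i$, then $\xi$ is also admissible at points of $J$ slightly above
$\k_i$. So let $\k_i<r<\k_j$ and suppose $B_{i-1}(\xi,\cdot)\ne0$.

Take $\bx'=0$, and take $\bx$ near $\be(r)$ with
$\theta_i<\theta(r)=\theta_j$. Then $\k_i<p_-<r<p_+<\k_j$, and
$B_{m_-}(\xi,\cdot)=B_{i-1}(\xi,\cdot)$. Hence
$E^-\ge\min_\xi\theta\ge\theta_j$. An exchange pair at $\be(r)$ gives
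$E^+\ge-\theta_j$. So $E\ge0$ and $Z>0$, which contradicts
\eqref{eq:stab}.

Consequently $B_{i-1}(\xi,\cdot)/\xi_i$ is the same for all $\xi$
admissible at $r$ with $\xi_i\ne0$. Such $\xi$ exist for each $r\in J$. A
vector admissible at a point close to $r$ is admissible at $r$. So this
functional is locally constant on $J$, hence constant. This proves the
claim for $m=i-1$, and the case $m=i$ follows. The proof for $\eta$ is
symmetric, and uses $\theta_i=\theta(r)<\theta_j$.

(2) Suppose $B_m(\cdot,\eta)\ne0$. Then $\eta$ is not supported strictly
between $i$ and $j$. By \eqref{eq:null}, it does not vanish on $[i,j]$.
Whatever the sign of $y'$, \eqref{eq:newton} gives
$\max_\eta\theta'\ge\theta_i'-C|z'|$. The first estimate now follows from
\eqref{eq:fund}, and the second is symmetric.

(3) Let $\bx=L\be(r_0)$ with $L$ large. Then $\k_i<p_-<r_0<p_+<\k_j$. So
$\Psi^*=B_{m_-}(\hat\xi,\bPhi^*)$ and $\Psi=-B_{m_+}(\bPhi,\hat\eta)$. By
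\eqref{eq:fund}, $|\Psi^*(\bx')|\lesssim e^{E^--\theta_i(\bx)}$ and
$|\Psi(\bx')|\lesssim e^{E^++\theta_i(\bx)}$. Since $Z=-z'$, the claim
follows from \eqref{eq:stab}.
\end{proof}

\begin{lemma}\label{lem:end}
Let $t'=0$. If $\bX/T$ is close to $\be(\k_i)$, then
$\Theta_i+\rho^+_{j-1}+\a Z\le-\delta_0|Z|$. If $\bX/T$ is close to
$\be(\k_j)$, then $\rho_i^--\Theta_j+\a Z\le-\delta_0|Z|$.
\end{lemma}
\begin{proof}
Let $T=1$. The function
$\varphi(\bX)=\Theta_i+\sup_{x',y'}\rho^+_{j-1}-\min(0,-\a_*Z)$ is
piecewise linear. At $\be(\k_i)$ we have $\k_i=p_-<p_+<\k_j$, and
$\Theta_k>\Theta_i$ for $i<k<j$. By \eqref{eq:cut} and \eqref{eq:stab},
$$\varphi(\bX)\le\Theta_i-\Theta(p_-)\le C|\bX-\be(\k_i)|^2$$
near $\be(\k_i)$. A piecewise linear function with this bound is
nonpositive near $\be(\k_i)$. The second claim is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Part (1) follows from Theorem~\ref{thm:growth}. Part (2) follows from
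Theorem~\ref{thm:growth} and Lemma~\ref{lem:segment}. By \eqref{eq:stab}
and Lemma~\ref{lem:segment}, $\int e^{\cE+\a Z}dXdY\lesssim T$, which gives
the first bound in (3).

Let $t'=0$ and let $T$ be large. By Proposition~\ref{prop:green}, the
kernel of $S(T,0)$ is $G=-\pd_xF$. Since
$2(H_{T/d}*W_T)(Y)=h_-+h_+-1$, the main term has the kernel
$$G_*=2(h_-+h_+-1)\,\chi_\eps(\bx)\,\pd_x(\Phi_i\Phi_j^*)(\bx)\,
(\Psi\Psi^*)(\bx')\,.$$
We claim that
\begin{equation}\label{eq:error}
e^{\a Z}|G-G_*|\lesssim e^{-\delta|\bX|}
+T^{-1/2}\sum_\pm e^{-\delta|Z|-\delta Y_\pm^2/T}\,.
\end{equation}
The right side is $O(T^{-1/4})$ in $L^2_YL^1_X$, so Young's inequality then
proves (3). We choose a small $\mu$ in Lemma~\ref{lem:erf}, then
$\eps_1\ll\mu$, and finally $\eps\ll\eps_1^2$.

If $\chi_\eps(\bx)=0$, then \eqref{eq:error} follows from \eqref{eq:FE} and
Lemma~\ref{lem:location}. Let $\chi_\eps(\bx)=1$, so that
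$|z|\le C\eps T$. Suppose first that $\dist(\bX/T,\Sigma)\ge\eps_1$. Then
Lemma~\ref{lem:segment} bounds $G$. By \eqref{eq:Phi} and
Lemma~\ref{lem:algebra}(3),
$$e^{\a Z}|G_*|\lesssim(h_-+h_+-1)e^{C\eps T-\delta_0|Z|}
\lesssim e^{-\delta|\bX|}\,.$$

It remains to treat $\dist(\bX/T,\Sigma)<\eps_1$, where
$|z|+|z'|\le C\eps_1T$. Every expansion below also holds for the
$x$-derivatives. Let $I$ be dominant at $\bx$. By \eqref{eq:fund},
$$\bPhi(\bx)-\Phi_i(\bx)\hat\xi
=\sum_{k\notin I}\Phi_k(\bx)(\xi^k-\xi^k_i\hat\xi)\,.$$
Apply $B_m(\cdot,\bPhi^*(\bx'))$ with $m=i-1$ or $i$. By
Lemma~\ref{lem:algebra}(1), a term drops out if $\xi^k$ is admissible
somewhere on $J$. For the other terms, the piecewise linear function
$\min_{\xi^k}\theta-\theta_i$ is negative on $\cC$, so
$\theta_k(\bx)\le\theta_i(\bx)-\delta T$. Lemma~\ref{lem:algebra}(2) and
the symmetric argument give
\begin{equation}\label{eq:rank1}
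\begin{aligned}
R_m^-&=\Phi_i(\bx)B_m(\hat\xi,\bPhi^*(\bx'))+O(e^{\Theta_i-\delta T})
&&(m=i-1,i)\,,\\
R_m^+&=\Phi_j^*(\bx)B_m(\bPhi(\bx'),\hat\eta)+O(e^{-\Theta_j-\delta T})
&&(m=j-1,j)\,,
\end{aligned}
\end{equation}
with $\delta$ independent of $\eps_1$. The main terms are
$O(e^{\Theta_i+C\eps_1T})$ and $O(e^{-\Theta_j+C\eps_1T})$. So errors of
the size in \eqref{eq:rank1} are negligible in \eqref{eq:error}.

By symmetry we may assume $Y_-\le Y_+$. Then $Y_+\ge dT/2$, and $1-h_+$ and
$g_+$ are exponentially small. By Lemma~\ref{lem:erf}, up to negligible
terms,
\begin{equation}\label{eq:three}
A^-A^+=h_-R_i^-R_{j-1}^++(1-h_-)R_{i-1}^-R_{j-1}^+
+O(e^{\Theta_i+\rho^+_{j-1}}g_-)\,.
\end{equation}
By \eqref{eq:rank1}, the first term yields $G_*$. If $Y_-\ge2\mu T$, the
other two are negligible. Let $Y_-<2\mu T$. Then Lemma~\ref{lem:end}
applies, and the last term obeys \eqref{eq:error} provided
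$4\mu\le\delta_0$.

For the second term there are two cases. If $\k_i\in J$, then $J$ contains
some $r<\k_1$. An exchange pair at $\be(r)$ gives an admissible $\xi$
supported in $[i,j]$ with $\xi_i\ne0$. Hence $B_{i-1}(\hat\xi,\cdot)=0$ by
Lemma~\ref{lem:algebra}(1). If $\k_i\notin J$, then
$J\subset[\k_{i+1},\infty)$, and so $y'=y-Y\ge\delta T$. By
\eqref{eq:newton}, $\theta_k'\ge\theta_i'+\delta T$ for $k<i$. In both
cases \eqref{eq:rank1} gives $R^-_{i-1}=O(e^{\Theta_i-\delta T})$. This
proves \eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elastic}]
Here $J=\R$, and $\hat\xi$ and $\hat\eta$ are supported in $\{i,j\}$. So
$\Psi=\Phi_j$ and $\Psi^*=\Phi_i^*$. Moreover $\Phi_i$ is a multiple of
$\Phi_j$, $\Phi_i^*$ is a multiple of $\Phi_j^*$, and
$\Phi_i(\bx)\Phi_i^*(\bx')=-\Phi_j(\bx)\Phi_j^*(\bx')$. By \eqref{eq:Phi},
$\Phi_i\Phi_j^*$ and its derivative are $O(e^{-d|z|})$. Hence $\chi_\eps$
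can be dropped.

Choose $f_1,\dots,f_N$ so that $e^{\theta_j}$ occurs only in $f_N$, with
coefficient $1$. Jacobi's identity for Wronskians gives
$$\pd_x\frac{\Wr(f_1,\dots,f_{N-1},e^{\theta_j})}{\tau}
=\frac{\Wr(f_1,\dots,f_{N-1})\Wr(f_1,\dots,f_N,e^{\theta_j})}{\tau^2}
=\Phi_j^*\Phi_j\,.$$
Thus $\dot u=2d\,\pd_x(\Phi_j\Phi_j^*)$, and \eqref{eq:elastic} follows
from Theorem~\ref{thm:AS}.
\end{proof}

\section{The smaller line soliton of P-type}
Let $u$ be of P-type. That is, $M=4$, the components of $V$ are $\{1,4\}$
and $\{2,3\}$, and $\sigma_{14}\ne\sigma_{23}$. Take $(i,j)=(2,3)$. By
Lemma~\ref{lem:crest}, $\a_*=0$. So for every $\a>0$ a condition on the
data is needed, and we determine it exactly.

Let $0<\a<d=\k_3-\k_2$, $\nu=\a(\sigma_{14}-\sigma_{23})$ and
$Q(p)=(p-\k_1)(p-\k_4)$. Consider the arcs of hyperbolas
\begin{align*}
\Gamma_-&=\{p\mid\Re Q(p)=\nu,\ \k_1-\a<\Re p<\sigma_{14}/2\}\,,\\
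\Gamma_+&=\{p\mid\Re Q(p)=-\nu,\ \sigma_{14}/2<\Re p<\k_4+\a\}\,.
\end{align*}
On $\Gamma_-$ put $\phi_p=\Phi(\cdot,p)\Phi_1^*$ and
$\phi_p^*=\Phi_1\Phi^*(\cdot,p)$. On $\Gamma_+$ interchange these two
definitions. Then $\pd_x\phi_p$ and $\phi_p^*$ are the resonant modes and
the adjoint modes of the $[1,4]$-soliton found in \cite{Miz24}. Let
$$\lambda(p)=\a(\omega_{14}-\omega_{23})\pm\Re\{Q(p)(\sigma_{14}+p)\}
\quad\text{on $\Gamma_\pm$.}$$

\begin{theorem}\label{thm:P}
Let $0<\a<\k_3-\k_2$, $e^{\a z}v_0\in L^2\cap L^1_yL^2_x$ and
$v(t)=S(t,0)v_0$. Put $\hat v(p)=\int_{\R^2}v_0\phi_p^*|_{t=0}\,dxdy$. If
$\hat v(p)=0$ whenever $\lambda(p)>0$, then \eqref{eq:elastic} holds with
$(i,j)=(2,3)$. Otherwise $\|e^{\a z}v(t)\|_{L^2}\gtrsim e^{\delta t}$.
\end{theorem}
\begin{proof}
\emph{The modes.} We have $-\a(\k_2-\k_1)<\nu<\a(\k_4-\k_3)$. If $\nu>0$,
the arcs therefore cross the real axis in $(\k_1-\a,\k_1)$ and
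$(\k_3,\k_4)$. If $\nu<0$, they cross it in $(\k_1,\k_2)$ and
$(\k_4,\k_4+\a)$. In particular $\Re p\mp\a\in(\k_1,\k_4)$ on $\Gamma_\pm$.
Since $|\Phi_1|\lesssim e^{\min(\theta_1,\theta_4)}$ and
$|\Phi_1^*|\lesssim e^{-\max(\theta_1,\theta_4)}$, \eqref{eq:newton} gives
$$e^{\a z}|\phi_p|\lesssim e^{\lambda(p)t-\delta|z_{14}|}\,,\qquad
e^{-\a z}|\phi_p^*|\lesssim e^{-\lambda(p)t-\delta|z_{14}|}\,,$$
locally uniformly in $p$. The same holds for derivatives.

For fixed $z_{14}$ and $t$, each weighted mode is a finite sum of products
of $e^{\pm iy\Im Q(p)}$, a bounded function of $y$ and a function of $p$.
So by Plancherel's theorem in $y$, for $\psi$ supported in a fixed compact
part of the arcs,
\begin{equation}\label{eq:planch}
\Bigl\|e^{\a z}\int\psi\,\pd_x\phi_p\,dp\Bigr\|_{L^2}\lesssim
\|e^{\lambda t}\psi\|_{L^2}\,,\qquad
\Bigl\|e^{-\a z}\int\psi\,\phi_p^*\,dp\Bigr\|_{L^2}\lesssim
\|e^{-\lambda t}\psi\|_{L^2}\,.
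\end{equation}
The function $w=\int\psi\phi_p^*dp$ solves the adjoint equation
\eqref{eq:adj}, so $\int vw\,dxdy$ is constant. Suppose $\hat v(p)\ne0$ and
$\lambda(p)>0$. Taking $\psi$ supported near $p$, we obtain exponential
growth from \eqref{eq:planch}.

Assume from now on that $\hat v=0$ where $\lambda>0$. Let
$c=(\k_4-\k_1)^2/4$, so that $|\nu|<c$, and let
$s=|\Re p-\sigma_{14}/2|$. On $\Gamma_\pm$,
$$s^2=c\mp\nu+(\Im p)^2\,,\qquad
\lambda=\text{const}+s(2c\mp3\nu-2s^2)\,.$$
Hence $\lambda$ has a negative derivative with respect to $(\Im p)^2$. At
the ends of $\Gamma_-$ we have the identity
$\lambda t=\Re\theta(p)-\theta_1+\a z$. Evaluate it where $t=1$ and
$\theta(q)=\text{const}-(q-\k_1+\a)^3$. There $z<-3\a^2$, so
$\lambda<-2\a^3$. The same holds at the ends of $\Gamma_+$.

Choose $\a'<\a$ close to $\a$, and let $q_-=\k_1-\a'$ and $q_+=\k_4+\a'$.
Let $\Gamma_\pm'$ be the part of $\Gamma_\pm$ with $q_-\le\Re p\le q_+$,
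oriented upward. Then $\lambda<0$ at its ends. By \eqref{eq:planch},
$$v_1=\frac1{\pi i}\int_{\Gamma_-'\cup\Gamma_+'}\hat v(p)\pd_x\phi_p\,dp
\quad\text{satisfies}\quad
\|e^{\a z}v_1\|_{L^2}\lesssim t^{-1/4}\|e^{\a z}v_0\|_{L^1_yL^2_x}\,.$$

\emph{The kernel of $v-v_1$.} Let $P^\pm=R_1^\pm=R_3^\pm$. Then
$|P^-|\lesssim e^{\min(\Theta_1,\Theta_4)}$ and
$|P^+|\lesssim e^{-\max(\Theta_1,\Theta_4)}$. The kernel of $v-v_1$ is
$-2\pd_x\widetilde F$, where
$$\widetilde F=A^-A^++U^-P^++U^+P^-\,,\qquad
U^\pm=\frac1{2\pi i}\int_{\Gamma_\pm'}K^\pm dp\,.$$
The following steps also apply to the $x$-derivative of each factor.

Deform $\Gamma_\pm'$ to the vertical segment with the same ends. Exactly
one of the two deformations crosses a pole, and this adds $P^-P^+$ to
$\widetilde F$. Let $n_\pm=1$ if $\pm(3q_\pm T-Y)\ge1$, and $n_\pm=0$
otherwise. If $n_\pm=1$, we extend the segment to the whole line and
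estimate the Gaussian tails. If $n_\pm=0$, we estimate the segment itself.
After multiplication by $e^{\a Z}P^\mp$, the error in both cases is
$$O\bigl(e^{-\delta T-\delta|z_{14}(\bX)|}(1+|Y-3q_\pm T|)^{-1}\bigr)\,,$$
which is exponentially small in $L^2_YL^1_X$.

Let $\iota_\pm=1$ if $0<m_\pm<4$, and $\iota_\pm=0$ otherwise. Put
$\widetilde A^\pm=A^\pm+\iota_\pm P^\pm$. For large $T$ we have
$n_\pm\ge\iota_\pm$. So up to the errors above, $\widetilde F$ equals
\begin{equation}\label{eq:four}
\widetilde A^-\widetilde A^++(n_--\iota_+)\widetilde A^-P^+
+(n_+-\iota_-)\widetilde A^+P^-+(1-\iota_-)(1-\iota_+)P^-P^+\,.
\end{equation}

\emph{The first term.} The functions $\widetilde A^\pm$ obey
\eqref{eq:local} with the single class $\{2,3\}$. Hence
$|\widetilde A^-\widetilde A^+|\lesssim e^{-\cI_{(\k_2,\k_3)}}$. Apply
Lemma~\ref{lem:segment} to a single $[2,3]$-soliton. It shows that this
term is negligible unless $\bX/T$ is near $\Sigma_{23}$. In that region
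$\iota_\pm=1$, and Lemma~\ref{lem:erf} gives
$$\widetilde A^-=-h_-\Phi_2(\bx)\Phi_2^*(\bx')+O(e^{\Theta_2}g_-)\,,\qquad
\widetilde A^+=h_+\Phi_3(\bx')\Phi_3^*(\bx)+O(e^{-\Theta_3}g_+)\,.$$
The main terms are $O(e^{\min(\Theta_2,\Theta_3)})$ and
$O(e^{-\max(\Theta_2,\Theta_3)})$. Also $g_-g_+$ and $(1-h_-)(1-h_+)$ are
exponentially small. So the first term gives the kernel of the main term of
\eqref{eq:elastic}, with an error bounded as in \eqref{eq:error}.

\emph{The other terms.} We show that they are
$O(e^{-\a Z-\delta|\bX|})$. In each case we bound the exponent, with $\a Z$
added, by a continuous homogeneous function that is negative on a closed
cone minus the origin. Recall that $Z$ is the mean of $\Theta'$ over
$[\k_2,\k_3]$.

The last term of \eqref{eq:four} occurs only if $\Theta$ is monotone on
$[\k_1,\k_4]$. Then $\a Z-|\Theta_4-\Theta_1|<0$. The second term occurs
only in the following three cases.
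\begin{enumerate}
\item $p_+\ge\k_4$. Then
$|\widetilde A^-|\lesssim e^{\min(\Theta_2,\Theta_3)}$, and $\Theta$ is
quasiconvex on $[\k_1,\k_4]$. The exponent is at most
$\max(\Theta_2,\Theta_3)-\max(\Theta_1,\Theta_4)<0$.
\item $q_-\le p_0\le p_+\le\k_1$. Then $\Theta$ is concave on
$[p_0,\infty)$ and $Z\le\Theta'(\k_1)\le0$. Since
$\Theta(p_-)\le\Theta(p_0)\le\Theta_1-\a'\Theta'(\k_1)$, the exponent is at
most $(\a-\a')Z<0$.
\item $p_0\le\k_1-\a''$ and $\k_1\le p_+\le\k_4$, where
$\a''=\a'-1/(3T)$. Then
$\Theta(p_-)\le\Theta(\k_1-\a'')\le\Theta_1-\a''\Theta'(\k_1)$. So the
exponent is at most $\a Z-\a''\Theta'(\k_1)$. Here $\Theta$ is concave on
$[\k_1,\k_4]$ and $\Theta'(\k_1)\ge0\ge\Theta'(\k_4)$. Hence
$Z-\Theta'(\k_1)\le-\delta|\bX|$ with $\delta$ independent of $\a'$. This
suffices when $\a'$ is close to $\a$ and $T$ is large.
\end{enumerate}
The third term is symmetric to the second. Young's inequality now gives
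\eqref{eq:elastic}.
\end{proof}

\end{document}
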